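# Sequential Consistency of Data-Independent Protocols is Undecidable from Three Locations On – A Lesson from Multiparty Session Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** A shared-memory protocol is sequentially consistent if each of its executions can be rearranged, keeping the order within every processor, so that all reads return the latest value written. Alur, McMillan and Peled proved this property undecidable for finite-state protocols. Their encoding uses languages that are not prefix-closed and reads that return values written only later. In 2003, Bingham, Condon and Hu conjectured that excluding these two features makes the problem decidable. We refute the conjecture. The problem remains undecidable for deterministic protocols that serve every request and never inspect data, with two processors, three locations and two values. The proof transfers an idea from multiparty session types: participants that do not communicate in a loop can drift apart without bound, and the drift can encode a correspondence problem. We also show that the third location is needed. Over an infinite data domain, sequential consistency of data-independent protocols is decidable for two locations and any number of processors. Finally, the undecidability result extends to the store-buffer models TSO and PSO.

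## 1 Introduction

Multiprocessors and replicated stores keep several copies of their data, and a protocol decides which copy answers which request. Programmers would like to ignore these copies. Sequential consistency (SC) [12] is the classical guarantee that they can: every execution must look as if the processors had taken turns on a single memory.

As a running example, take the following *two bank protocol*. Processors $A$ and $B$ each own a bank with a copy of every location, initially $0$. A finite controller watches the requests. At first, it lets each processor read and write its own bank. At some point it may discard the bank of $A$, after which both use the bank of $B$. We write $W(p,\ell,d)$ and $R(p,\ell,d)$ when processor $p$ writes or reads value $d$ at location $\ell$. Before the switch, the protocol may produce these traces:

$$\tau_1 = W(B,x,1)\;W(A,x,2)\;R(B,x,1)\;R(A,x,2),$$
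$$\tau_2 = W(A,x,1)\;R(A,y,0)\;W(B,y,1)\;R(B,x,0).$$

The trace $\tau_1$ is SC, because a single memory gives the same answers if $B$ goes first. The trace $\tau_2$ is not, because the later of the two reads would see a $1$. So the protocol is correct only if its controller always switches in time. We will show that no algorithm can check this.

**The Verification Problem and the Witness Approach**

The verification problem asks whether all traces of a given finite-state protocol are SC. Alur, McMillan and Peled [2] proved it undecidable. Bingham, Condon and Hu [3] pointed out that this proof relies on two features that no real memory has. The set of traces is not prefix-closed, and reads may take their values from writes that have not yet happened. They introduced *decisive* sequential consistency to exclude both features and conjectured that it is decidable.

Their evidence came from the way protocols are verified in practice. One supplies a finite-state witness that constructs the reordering on the fly and then checks the witness [3, 7, 9, 15]. They conjectured that every decisive protocol has such a witness, in the form of a bounded *view window*.

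Real protocols are restricted in further ways. They are *data-independent* [19], which means that they move values around without inspecting them. They must also answer whatever requests a program issues (cf. [16]). Data independence is known to make causal consistency decidable, although that problem is undecidable in general [5]. To the best of our knowledge, both the conjecture and the data-independent case of SC have remained open.

**A Lesson from Session Types**

Stutz [18] studies message-passing protocols up to the reordering of independent events. He identifies unbounded drift as the source of difficulty. If the participants of a loop split into groups that do not communicate, one group can run arbitrarily far ahead of another. His decidability result rests on showing that implementable global types have no such loops [18, Sec. 4]. When more reordering is allowed, he turns drift into undecidability. A loop with one branch per tile of a modified Post correspondence problem emits two streams, and the reordering removes the alignment between them [18, Sec. 6].

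Sequential consistency is also defined by reordering independent events, and the two bank protocol has non-communicating loops. We therefore let $A$ and $B$ spell the two sides of a correspondence problem, and let the reordering align them. Two obstacles are new. Letters cannot be stored as values, since the protocol does not look at values. A wrong choice of tiles cannot be rejected either, since every prefix counts and every request must be served. We overcome both with access patterns that force the processors to leap over one another, and in which a mismatch *creates* a valid reordering.

**Contributions and Outline**

Section 2 fixes the model and Section 6 discusses related work. The remaining sections contain our contributions:

- We show how access patterns on three locations compare two words (Section 3).
- We prove that SC and decisive SC are undecidable for deterministic, data-independent protocols that serve every request. Two processors, three locations and two values suffice. This refutes both conjectures of [3]. We extend the result to TSO and PSO (Section 4).
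- We prove that SC of data-independent protocols over an infinite data domain is decidable for two locations. This settles that problem for every number of processors and locations (Section 5).

## 2 Memory Protocols and Sequential Consistency

**Operations and Traces.** We fix finite sets of processors and locations, and a data domain $D$ that contains $0$ and $1$. An *operation* is a write $W(p,\ell,d)$ or a read $R(p,\ell,d)$. Dropping the value gives a *request*, $W(p,\ell)$ or $R(p,\ell)$. A *trace* is a finite sequence of operations.

In a sequence of operations or requests, a read *inherits* from the last preceding write to its location, if there is one. A trace is *serial* if every read returns the value of the write it inherits from, or $0$ if there is no such write. A *reordering* of a trace is a permutation that preserves *program order*, i.e., the order among the operations of each processor.

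**Definition 2.1 (Sequential consistency).** A trace $\tau$ is *SC* if it has a serial reordering. It is *decisive* if it has a serial reordering in which no read inherits from a write that comes after it in $\tau$.

A reordering of the second kind restricts to a serial reordering of every prefix of $\tau$, with the same inheritance. It thus has neither of the features excluded in [3]. Our undecidability result covers every condition that lies between the two notions of Definition 2.1, so it does not depend on how decisiveness is phrased.

**Definition 2.2 (Register protocols).** A *register protocol* has finitely many control states, one of them initial, and finitely many registers, all initially $0$. Each transition between control states has one of three labels:

- $\mathsf{write}(p,\ell,r)$ emits $W(p,\ell,d)$ for an arbitrary $d\in D$ and stores $d$ in register $r$;
- $\mathsf{read}(p,\ell,r)$ emits $R(p,\ell,d)$, where $d$ is the content of $r$;
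- $\mathsf{copy}(r,r')$ silently copies $r$ to $r'$.

A *run* is any finite path from the initial state. The traces of the protocol are those emitted along runs. The protocol is *SC* (or *decisive*) if all its traces are. It is *total* if it has no copy transitions and every state has exactly one transition for each request.

Register protocols are data-independent and prefix-closed by construction. For finite $D$, they are finite automata in which every state accepts. A total protocol is deterministic and never refuses a request.

**Example 2.3 (Two bank protocol).** Let $L$ be a regular, prefix-closed set of request sequences. The protocol $\mathrm{Bank}(L)$ has two banks, each with one register per location. Its control is a complete deterministic automaton for $L$. A request of $A$ is served by the first bank if the sequence of all requests so far, including this one, belongs to $L$. Every other request is served by the second bank. This protocol is total.

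## 3 Leapfrog – From Words to Memory Accesses

In this section, there are two processors $A$ and $B$, and the locations are the residues modulo $3$. An integer used as a location stands for its residue.

A processor that writes a location and later reads back its own value keeps the other processor from writing there in between. In effect, it holds a lock. We let each processor walk along the integers, always taking the next lock before releasing the previous one.

**Definition 3.1 (Routes and plays).** A *route* is a finite sequence of integers in which neighbours differ by $2$. Routes of $A$ start at $0$ and routes of $B$ start at $1$. A *jump* of processor $p$ from $h$ to $h'$ consists of the requests
$$W(p,h')\;R(p,h).$$
Given a route for each processor, a *play* is an interleaving of the jumps of initial parts of the routes such that the two current positions always differ by exactly $1$. A play is *complete* if it contains all jumps of at least one route.

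In a play, a processor can only move by leaping over the other one. We call an interleaving of requests *safe* if no read inherits from a write of the other processor.

**Lemma 3.2 (Plays and safe interleavings).** *Fix a route for each processor.*

*(a) A complete play, followed by all remaining jumps, is a safe interleaving of the requests of the two routes.*

*(b) If these requests have a safe interleaving, then there is a complete play.*

The proof is in Appendix A.1. We now build routes from five *tours*, each of which returns to its starting point.

| Processor | Tour | Positions |
|---|---|---|
| $A$ | $\alpha_0$ | $0,2,4,6,4,2,0$ |
| $A$ | $\alpha_1$ | $0,2,4,2,4,6,4,2,0$ |
| $A$ | $\alpha_f$ | $0,2,4,2,0$ |
| $B$ | $\beta_0$ | $1,3,5,3,1$ |
| $B$ | $\beta_1$ | $1,3,5,7,5,3,1$ |

Normally, a tour of $A$ is played against exactly one tour of $B$. The extra zigzag in $\alpha_1$ can absorb an additional $\beta_0$, but it is too low to absorb $\beta_1$. The final tour $\alpha_f$ can be played against $\beta_0$ only. So a position where $A$ has a $1$ and $B$ has a $0$ allows the alignment to shift, and $A$ can use the shift to avoid a $\beta_1$ at the end.

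**Lemma 3.3 (Comparing words).** *Let $x\in\{0,1\}^s$ with $x_s=1$. Let $y\in\{0,1\}^t$ with $t>s$ have no two adjacent ones. Consider the routes*
$$\alpha_{x_1}\cdots\alpha_{x_{s-1}}\,\alpha_f\qquad\text{and}\qquad\beta_{y_1}\cdots\beta_{y_t}.$$

*(a) If $x_k\le y_k$ for all $k\le s$, there is no complete play.*

*(b) Otherwise, there is a play that contains all jumps of $A$ and in which, for every $m\le s$, processor $A$ completes its tour number $m$ before $B$ begins its tour number $m+2$.*

The proof is in Appendix A.2.

## 4 Sequential Consistency with Three Locations is Undecidable

### 4.1 Encoding a Correspondence Problem

We use a variant of the modified Post correspondence problem in which one side always stays ahead. The controller cannot measure the distance between the processors. With this variant it at least knows who leads, and that will let it switch banks at any moment.

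**Definition 4.1 (Prefix correspondence).** An instance consists of an alphabet $\Gamma=\{1,\dots,g\}$ with $g\ge2$, a non-empty word $w_0$, and finitely many pairs of words $(u_i,v_i)$ with $1\le|u_i|\le|v_i|$. A *solution* is a possibly empty sequence $i_1,\dots,i_r$ such that $u_{i_1}\cdots u_{i_r}1$ is a prefix of $w_0v_{i_1}\cdots v_{i_r}$.

**Lemma 4.2.** *The halting problem reduces to the existence of a solution.*

This is the textbook reduction [17, Sec. 5.2] without its shrinking tiles. We include it in Appendix B.1.

Encode each letter $c\in\Gamma$ as $\mathrm{code}(c)=0^{c-1}\,1\,0^{g+1-c}$, and extend the encoding to words. All letter codes have length $g+1$ and end in $0$, so no encoded word has two adjacent ones. Let $A[w]$ be the requests of the tours $\alpha_b$, where $b$ ranges over the bits of $\mathrm{code}(w)$. Define $B[w]$ in the same way with the tours $\beta_b$. Let $F$ be the requests of $\alpha_f$. The *script* of an index sequence $i_1,\dots,i_r$ is

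$$B[w_0]\;\;B[v_{i_1}]\,A[u_{i_1}]\;\cdots\;B[v_{i_r}]\,A[u_{i_r}]\;\;F.$$

The scripts form a regular language. Let $L$ be the set of their prefixes. Since $|u_i|\le|v_i|$ and $B[w_0]$ has at least three tours, every member of $L$ has the following property:

> **(Lead)** If $A$ has begun $m\ge1$ tours, then $B$ has completed at least $m+2$ tours.

The routes of a script are those of Lemma 3.3 for
$$x=\mathrm{code}(u_{i_1}\cdots u_{i_r})\,1\qquad\text{and}\qquad y=\mathrm{code}(w_0v_{i_1}\cdots v_{i_r}).$$
Each letter code contains a single one, and $\mathrm{code}(1)$ starts with it. Hence $x_k\le y_k$ holds for all $k\le|x|$ exactly if the index sequence is a solution.

**Theorem 4.3.** *If the instance has a solution, then $\mathrm{Bank}(L)$ has a trace with values in $\{0,1\}$ that is not SC. If it has no solution, then $\mathrm{Bank}(L)$ is decisive.*

*Consequently, SC, decisiveness and every condition between them are undecidable for total register protocols. This holds for every data domain, every fixed number of at least two processors, and every fixed number of at least three locations.*

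*Proof.* Suppose there is a solution, and issue its script. Let $A$ write $0$ to location $0$ and $1$ to the other two locations. Let $B$ write $1$ to location $0$ and $0$ to the other two. Throughout the script, each processor uses its own bank.

Every read by a processor $p$ returns the value that $p$ writes to that location. This is clear if $p$ has already written there. The only other reads are the first read of $A$, at location $0$, and the first read of $B$, at location $1$. Both return $0$, as claimed.

The two processors write different values to each location, so any serial reordering is a safe interleaving. By Lemma 3.2(b), it would give a complete play. By Lemma 3.3(a), there is none. So the trace is not SC.

Now suppose there is no solution, and let $\tau$ be any trace. Write $\tau=\sigma\rho$, where $\sigma$ is the longest prefix whose requests belong to $L$. Choose a script that extends the requests of $\sigma$. Lemmas 3.3(b) and 3.2(a) give a safe interleaving of this script. Let $\sigma'$ be its restriction to the operations of $\sigma$.

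The restriction removes a suffix of the operations of each processor. Every remaining read therefore still inherits from the last earlier write of its own processor to that location, or from no write at all. This is how the banks answer during $\sigma$. So $\sigma'$ is serial, and no read inherits from a write that follows it in $\sigma$.

Next, we claim that the memory content after $\sigma'$ equals the content of the second bank after $\sigma$. This is immediate if $A$ has no operation in $\sigma$. Otherwise, let $A$ have begun $m$ tours. By (Lead), tour $m+2$ of $B$ lies entirely in $\sigma$. By Lemma 3.3(b), it follows all operations of $A$ in $\sigma'$. Every tour of $B$ jumps to $3$, $5$ and $1$, so it writes all three locations. Thus the last write to each location in $\sigma'$ is the last write of $B$ to it, which proves the claim.

All of $\rho$ is served by the second bank. Hence $\sigma'\rho$ is a serial reordering of $\tau$ in which no read inherits from a write that follows it in $\tau$.

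Additional processors and locations do not occur in scripts and are served by the second bank, so the argument is unaffected by them. Undecidability follows from Lemma 4.2. ∎

Violations of SC can be enumerated, so the problem is co-r.e.-complete. This limits every verification method based on checkable witnesses.

**Corollary 4.4.** *Fix a finite data domain. Let $C_1,C_2,\dots$ be classes of SC protocols such that membership in $C_k$ is decidable uniformly in $k$. Then some decisive total protocol with two processors and three locations belongs to none of them.*

*Proof.* Otherwise, we could enumerate the instances without a solution by searching for a $k$ with $\mathrm{Bank}(L)\in C_k$. This contradicts Lemma 4.2. ∎

Bingham, Condon and Hu [3] show that it is decidable whether a protocol is decisive with view-window bound $k$. By Corollary 4.4, some decisive protocols have no such bound.

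### 4.2 Store Buffers

Under total and partial store order (TSO and PSO), a write may wait in a buffer while its processor continues. A read consults the buffers of its own processor first and the memory otherwise. We need two standard consequences of this semantics:

1. Both models allow every SC trace.
2. Suppose that one of them allows a trace in which no processor reads a location that it also writes. Listing the operations in the order in which they access memory then gives a serial sequence in which each read precedes all later operations of its processor.

Our encoding does not apply directly, because a processor could read its own values from its buffer. Splitting each processor into a writer and a reader prevents this.

**Theorem 4.5.** *Over an infinite data domain, it is undecidable whether all traces of a total register protocol are allowed by TSO. The same holds for PSO. Four processors and five locations suffice, and no fences are needed.*

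The proof is in Appendix B.2.

## 5 Sequential Consistency with Two Locations is Decidable

In this section, $D$ is infinite and there are two locations. Protocols need not be total, and the number of processors is arbitrary. We first turn a run into a graph. We then show that, within a strongly connected component, the first write determines a canonical candidate for the order of the others. Finally, we show that the failure of all candidates has a certificate with a bounded number of length comparisons.

### 5.1 The Write Graph

Fix a run, and add a processor that begins it by writing $0$ to both locations. Following the copy transitions backwards, each read obtains its value from a write or from the initial content of a register. We call that write the *source* of the read. In the second case, the source is the initial write to the location being read.

If the source of some read writes to the other location, then the protocol is not SC. This is a regular property of runs, which we check first and exclude from now on.

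It suffices to consider the trace in which all non-initial writes have distinct non-zero values. In a serial reordering of that trace, every read inherits from its source. The same permutation is then serial for every other choice of values. It also witnesses decisiveness, so the two notions coincide for protocols over an infinite domain. We call a run SC if this trace is SC.

The *causal order* is the least strict partial order that contains program order, puts each source before its reads, and puts the initial writes before all other operations. It is contained in the order of the run.

**Definition 5.1 (Write graph).** For a write $w$ and a processor $p$, define the following writes whenever they exist:

- $f_p(w)$ is the last write of $p$ that causally precedes $w$;
- $g_p(w)$ is the last write of $p$ that causally precedes some read with source $w$.

The *write graph* has the writes as vertices. It has the edges $f_p(w)\to w$ and, if $g_p(w)\ne w$, the edges $g_p(w)\to w$. An edge is *strict* if it is given by some $f_p$ or joins writes to the same location. Otherwise, it is *weak*.

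**Definition 5.2 (Admissible orders).** A linear order $\prec$ on a set of writes is *admissible* if every edge $v\to w$ within the set satisfies one of two conditions:

- $v\prec w$, or
- the edge is weak, and no write to the location of $w$ lies between $w$ and $v$.

**Lemma 5.3.** *A run is SC iff every strongly connected component of its write graph has an admissible order.*

The proof is in Appendix C.1.

### 5.2 Forced Chains

Let $S$ be a strongly connected component with at least two vertices. All edges and paths below lie within $S$.

A linear order on $S$ splits into *phases*, which are its maximal stretches of writes to one location. As there are only two locations, the phases alternate between them. In an admissible order, an edge can point backwards only from one phase to the last write of the previous phase. This write must be kept readable for one more phase. The next definition describes when such writes are forced.

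**Definition 5.4 (Chains and heights).** A *chain* is a sequence $Z=(z_1,\dots,z_k)$ of distinct vertices with weak edges $z_{j+1}\to z_j$ for all $j<k$.

An *approach* to a vertex $y\notin Z$ is a simple path $z_j\to y_1\to\cdots\to y_n=y$ with all $y_i\notin Z$. Its *weight* is $j+1+e+c$. Here, $e=1$ if $z_j$ and $y_1$ have the same location, and $e=0$ otherwise. The number $c$ counts the changes of location along $y_1,\dots,y_n$.

The *height* $h_Z(y)$ is $\infty$ if $y$ can be reached from a cycle within $S\setminus Z$. Otherwise, it is the largest weight of an approach to $y$. An approach exists because $S$ is strongly connected.

An in-neighbour $y\notin Z$ of $z_k$ is *overdue* if its edge to $z_k$ is strict and $h_Z(y)>k$, or if the edge is weak and $h_Z(y)>k+1$. The chain is *stuck* if $z_k$ has an overdue in-neighbour with a strict edge, or two distinct overdue in-neighbours.

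Intuitively, $z_j$ ends phase $j$, and the height of $y$ is the earliest phase in which $y$ can be placed after all its in-neighbours. An overdue write cannot be placed in time in this way, so it has to become the next element of the chain.

**Lemma 5.5 (Stuck chains).** *Let $z\in S$. There is an admissible order on $S$ that starts with $z$ iff no chain that starts with $z$ is stuck.*

The proof is in Appendix C.2. Its main point is that heights need to be compared only at the end of a chain. The comparisons at all earlier elements then follow.

**Example 5.6.** Consider $\tau_2$ from the introduction. Let $i_x$ and $i_y$ be the initial writes, in this order, and let $a$ and $b$ be the writes of $A$ and $B$. The strict edges are $i_x\to i_y$, $i_y\to a$ and $i_y\to b$. The weak edges are $a\to i_y$, $b\to i_x$ and $i_y\to i_x$. The graph is strongly connected, and only $i_x$ has no strict incoming edge. For the chain $(i_x)$, both in-neighbours $i_y$ and $b$ can be reached from the cycle $i_y\to a\to i_y$. Both are overdue, so the chain is stuck.

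**Theorem 5.7.** *Over an infinite data domain, it is decidable whether a register protocol with at most two locations is SC.*

*Proof.* Consecutive writes of a processor are joined by strict edges. The writes of a processor in a component $S$ are therefore consecutive, and only the first of them can start an admissible order on $S$. By Lemmas 5.3 and 5.5, a run is not SC iff the following holds:

> (∗) There is a component $S$ with at least two vertices such that, for each processor with a write in $S$, its first write in $S$ starts a stuck chain.

Regard a run as a word over the transitions, preceded by two letters for the initial writes. The runs form a regular language. Program order, sources, causal order and the functions $f_p$ and $g_p$ are definable in monadic second-order logic (MSO) on these words. So are the components of the write graph.

A simple path can be described by finitely many set variables. One holds its vertices. For each function $f_p$ or $g_p$, another holds the vertices that the path enters by an edge of that function. MSO can state that such sets describe a path, and it can define the order of the vertices along the path.

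A stuck chain is certified by the chain $Z$ and one or two in-neighbours of its last element. For each in-neighbour, the certificate contains either a cycle that reaches it within $S\setminus Z$, or an approach from some $z_j$ of sufficient weight. Let $C$ be the set of vertices at which the approach changes location after $y_1$. The weight condition is
$$|\{z_1,\dots,z_j\}|+1+e+|C|>|Z|\quad\text{or}\quad|\{z_1,\dots,z_j\}|+1+e+|C|>|Z|+1,$$
according to whether the edge to the last element is strict or weak. Everything else about the certificate is MSO-definable.

Condition (∗) needs at most one certificate per processor. It is thus equivalent to a computable finite disjunction of statements $\exists X_1\dots X_n\,(\varphi\wedge\psi)$. Here, $\varphi$ is an MSO formula and $\psi$ is a conjunction of linear inequalities on $|X_1|,\dots,|X_n|$.

By Büchi's theorem [6], the runs annotated with sets that satisfy $\varphi$ form an effectively regular language. By Parikh's theorem [14], the corresponding vectors $(|X_1|,\dots,|X_n|)$ form an effectively semilinear set. Whether one of them satisfies $\psi$ is a question of Presburger arithmetic, and hence decidable. ∎

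**Corollary 5.8.** *Over an infinite data domain, SC of register protocols with $n\ge1$ processors and $m\ge1$ locations is decidable iff $n=1$ or $m\le2$.*

*Proof.* With one processor, a run is SC iff the source of every read is the last earlier write to its location. This is a regular property. Theorems 4.3 and 5.7 cover the other cases. ∎

## 6 Related Work

**Verifying Sequential Consistency.** The closest results are the undecidability theorem of Alur, McMillan and Peled [2] and the analysis of its limitations by Bingham, Condon and Hu [3]. Sezgin and Gopalakrishnan [16] model a memory as a transducer from programs to executions and also question the scope of that theorem. Our total protocols are deterministic transducers of this kind.

Sound verification methods use finite observers [9], constraint graphs of bounded bandwidth [7], or view windows [3, 4]. Qadeer [15] gives a model-checking procedure for data-independent protocols whose writes to each location are serialised in their temporal order. Our protocols must move writes arbitrarily far from that order. Theorem 5.7 makes no assumption about the order of writes.

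**Weaker Consistency Models.** Bouajjani, Enea, Guerraoui and Hamza [5] prove causal consistency undecidable by reducing Post's problem to a question about the shuffles of two words. The idea that a mismatch should enable a valid interleaving already appears there. They also show that data independence restores decidability. Abdulla, Anastasiadi, Atig and Grahn [1] obtain decidability for release-acquire semantics on register machines. Theorems 4.3 and 4.5 show that such results do not extend to SC, TSO or PSO.

**Single Traces, Locks and Counting.** Gibbons and Korach [8] show that testing one trace for SC is NP-complete, even when the source of each read is given. Kahlon, Ivančić and Gupta [10] use non-nested locks to simulate rendezvous between threads. Our jumps use the same hand-over-hand principle, with a write and a read in place of a lock. The last step in the proof of Theorem 5.7 is the standard treatment of MSO with cardinality constraints [11].

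**Session Types.** From Stutz [18], we take the focus on non-communicating loops and the shape of the reduction: a fixed start, a loop with one branch per tile, and two streams that drift apart. In his setting, a participant can inspect the messages it receives, and the question is whether local machines exist. Here, the comparison has to emerge from the consistency condition itself. Li and Stutz [13] recently obtained decidability and undecidability results for the realisability of global protocols under synchronous communication.

## 7 Conclusion

Sequential consistency stays undecidable when protocols are prefix-closed, deterministic and data-independent, serve every request, and return only values from the past. This refutes the conjecture of Bingham, Condon and Hu, and it shows that no method based on checkable witnesses is complete. The proof needs only two private copies of three locations and a controller that decides when to discard one copy.

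With two locations, the order of writes is constrained enough to be analysed by counting, and the problem becomes decidable over an infinite data domain. We have not determined the complexity of this case. We also leave open the case of at most two locations over a fixed finite data domain, where a value no longer identifies its write.

## A Proofs for Section 3: Leapfrog

### A.1 Proof of Lemma 3.2: Plays and Safe Interleavings

**(a)** During the play, we maintain the following invariant: for each processor, the last write to its current location, if any, is its own.

A jump writes to a position at distance $1$ from the other processor, so it does not touch that processor's location. It then reads the location it has left, which differs from the one just written. So this read does not inherit from the other processor, and the invariant is preserved. After the play, only one processor has jumps left. Its reads are safe by the invariant and because no one else writes.

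**(b)** Let the routes be $a_0,\dots,a_m$ and $b_0,\dots,b_n$. Order the jumps by the positions of their writes in the safe interleaving, and stop as soon as one route is exhausted. We show that this is a play.

Suppose that $i<m$ writes of $A$ and $j<n$ writes of $B$ have occurred, and that $|a_i-b_j|=1$. By symmetry, assume that the next write belongs to $A$. It goes to location $a_{i+1}$.

The next jump of $B$ is still to come, and it reads location $b_j$. Before this read, $B$ writes only to $b_{j+1}$, which is a different location. If $a_{i+1}\equiv b_j\pmod 3$, the read would therefore inherit from a write of $A$, contradicting safety. Since $|a_{i+1}-b_j|$ is $1$ or $3$, it must be $1$. ∎

### A.2 Proof of Lemma 3.3: Comparing Words

**(a)** Assume that $x_k\le y_k$ for all $k\le s$, and suppose there is a complete play. We show by induction on $k\le s$ that it reaches a moment at which both processors have completed $k-1$ tours and neither has begun the next. This is trivial for $k=1$. From such a moment on, two observations hold.

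*(1) $A$ cannot complete tour $k$ before $B$ completes tour $k$.* During its tour, $A$ visits $4$. At that time, $B$ is at $3$ or $5$, so it has begun tour $k$. When $A$ returns to $0$, processor $B$ is at $1$, a position that it visits only between tours.

*(2) $B$ cannot begin tour $k+1$ before $A$ completes tour $k$.* Suppose it does. When $B$ jumps from $1$ to $3$, processor $A$ is at $2$. Until $B$ is back at $1$, processor $A$ cannot reach $0$, and neither route can end. So the play continues until $B$ jumps from $3$ to $5$, with $A$ at $4$ and still in tour $k$. Earlier, $B$ was at the highest point of its tour $k$, with $A$ at $4$ or above.

Thus, within tour $k$, processor $A$ is at $4$ or above, later at $2$, and later at $4$. Only $\alpha_1$ has this pattern, and there the first two moments lie in the initial part $0,2,4,2$. So the highest point of tour $k$ of $B$ is $5$. This gives $x_k=1$ and $y_k=0$, a contradiction.

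The play is complete and $t>k$, so at some point $A$ completes tour $k$ or $B$ begins tour $k+1$. By (2), the former happens first. By (1), $B$ has then completed tour $k$ as well. For $k<s$, this is the induction step.

For $k=s$, it shows that $B$ performs all of tour $s$ while $A$ is in $\alpha_f$. But $y_s\ge x_s=1$, so $B$ visits $7$, whereas $\alpha_f$ never exceeds $4$. This is a contradiction.

**(b)** We write a play as the list of the positions jumped to. Even entries belong to $A$ and odd entries to $B$. Let
$$\pi_0=5\;6\;4\;3\;2\;1\;0\qquad\text{and}\qquad\pi_1=5\;6\;7\;5\;4\;3\;2\;1\;0.$$
For $c\in\{0,1\}$, each of the following plays leads from the positions $(0,1)$ back to $(0,1)$.

| Tour of $A$ | Tours of $B$ | Play |
|---|---|---|
| $\alpha_0$ | $\beta_c$ | $2\;3\;4\;\pi_c$ |
| $\alpha_1$ | $\beta_c$ | $2\;3\;4\;2\;4\;\pi_c$ |
| $\alpha_1$ | $\beta_0\beta_c$ | $2\;3\;4\;5\;3\;2\;1\;3\;4\;\pi_c$ |
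| $\alpha_f$ | $\beta_0$ | $2\;3\;4\;5\;3\;2\;1\;0$ |

If $y_s=0$, play tour $k$ of $A$ against tour $k$ of $B$ for all $k\le s$.

If $y_s=1$, then $y_{s+1}=0$, and by assumption there is some $k<s$ with $x_k=1$ and $y_k=0$. Play the tours before $k$ against those with the same number. Use the third row to play tour $k$ of $A$ against tours $k$ and $k+1$ of $B$. Play each later tour $m$ of $A$ against tour $m+1$ of $B$. Then $\alpha_f$ meets $\beta_{y_{s+1}}=\beta_0$.

In both cases, $A$ completes tour $m$ before $B$ begins tour $m+2$. ∎

## B Proofs for Section 4: Undecidability

### B.1 Proof of Lemma 4.2: Prefix Correspondence

Take a deterministic Turing machine started on a blank, one-way infinite tape. We may assume that it never moves left from the first cell, and that it has a transition for every symbol in every state except its halting state.

Let $\Gamma$ consist of the tape symbols, the states and a separator $\#$, numbered so that the halting state is letter $1$. With initial state $q_0$ and blank symbol $\square$, let $w_0=q_0\square\#$. The pairs are:

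- $(a,a)$ for every tape symbol $a$, and $(\#,\square\#)$;
- $(qa,\,bq')$ if the machine, in state $q$ on symbol $a$, writes $b$, enters $q'$ and moves right;
- $(cqa,\,q'cb)$ for every tape symbol $c$, if it does the same but moves left.

Let $C_t$ be the configuration after $t$ steps, written with $t+1$ tape cells and with the state in front of the scanned cell. If $C_t$ is not halting, then $C_t\#$ has exactly one factorisation into left components, and the matching right components spell $C_{t+1}\#$. If $C_t$ is halting, there is no such factorisation.

Suppose the machine halts in $C_t$. Use these factorisations for $C_0\#,\dots,C_{t-1}\#$, and then copy the symbols of $C_t$ in front of the state. This is a solution.

Conversely, cut a solution into groups after each use of the pair $(\#,\square\#)$. We claim that the left components of the first $t$ groups spell $C_0\#\cdots C_{t-1}\#$, while $w_0$ followed by their right components spells $C_0\#\cdots C_t\#$. This follows by induction, since the prefix condition forces the left components of the next group to spell $C_t\#$.

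After the last full group, the remaining left components, followed by the letter $1$, contain no $\#$. They therefore form a prefix of the current configuration $C_t$, which must be halting. ∎

### B.2 Proof of Theorem 4.5: Store Buffers

Replace each processor $p\in\{A,B\}$ by a writer $p^w$ and a reader $p^r$, and add a location $\mathit{flag}_p$. In all scripts, replace each jump of $p$ from $h$ to $h'$ by
$$W(p^w,h')\;\;R(p^r,h')\;\;R(p^r,h)\;\;W(p^r,\mathit{flag}_p)\;\;R(p^w,\mathit{flag}_p).$$
As long as the requests form a prefix of such a script, the first bank serves the requests of $A^w$ and $A^r$ to the three original locations. The second bank serves everything else. This protocol is total.

Suppose the instance has no solution. In the safe interleaving used for Theorem 4.3, the two requests of every jump are adjacent. Replace them by the five requests above. Each added read then directly follows the write that supplies its value. Each flag has a single writer, whose writes keep their order.

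The rest of that proof now applies unchanged. The restriction to a prefix is serial, and it ends with the memory content of the second bank. So every trace is SC, and hence allowed by TSO and PSO.

Suppose the instance has a solution. Issue its script with pairwise distinct non-zero values, and assume that TSO or PSO allows the resulting trace. No processor reads a location that it writes. So there is a serial sequence in which each read precedes all later operations of its processor.

In this sequence, the five operations of each jump occur in the listed order, and before the next jump of the same pair of processors. Indeed, each of the two writes precedes the read that returns its value, and each of the three reads precedes the next operation of its processor.

Keep only the first and third operation of every jump, and merge $p^w$ and $p^r$ into $p$. The result is an interleaving of the two original routes. It is safe because the values are distinct. This contradicts Lemmas 3.2(b) and 3.3(a). ∎

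## C Proofs for Section 5: Two Locations

### C.1 Proof of Lemma 5.3: Admissible Orders Characterise Consistency

An admissible order on all writes restricts to an admissible order on each component. Conversely, admissible orders on the components can be concatenated in topological order. It thus suffices to show that a run is SC iff the whole graph has an admissible order.

Take a serial reordering, put the initial writes in front, and let $\prec$ be the resulting order of the writes. The reordering respects the causal order, so all edges given by some $f_p$ point forwards.

Consider an edge $v=g_p(w)\to w$ with $w\prec v$. The write $v$ precedes some read $r$ with source $w$, and no write to the location of $w$ lies between $w$ and $r$. So $v$ writes to the other location, the edge is weak, and the second condition of Definition 5.2 holds.

For the converse, let $\prec$ be admissible. The edges given by the functions $f_p$ are strict and include the edges between consecutive writes of each processor. Hence $\prec$ extends the causal order on writes. In particular, the initial writes come first.

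For a read $r$, let $\mathrm{top}(r)$ be the $\prec$-last write that causally precedes it. Insert each read $r$ between $\mathrm{top}(r)$ and the next write. Reads with the same top keep the order they have in the run.

The result respects program order. Let an operation $o$ precede $o'$ in program order.

- If both are writes, then $o\prec o'$.
- If only $o$ is a write, then $o\preceq\mathrm{top}(o')$.
- If only $o'$ is a write, then $\mathrm{top}(o)$ causally precedes $o'$, so $\mathrm{top}(o)\prec o'$.
- If both are reads, then $\mathrm{top}(o)\preceq\mathrm{top}(o')$, and ties are resolved correctly.

Finally, let a read $r$ have source $w$, and let $p$ be the processor of $\mathrm{top}(r)$. Then $w\preceq\mathrm{top}(r)\preceq g_p(w)$. Either $g_p(w)=w$, or the edge $g_p(w)\to w$ points backwards. In the second case, admissibility shows that no write after $w$, up to and including $g_p(w)$, goes to the location of $w$. In both cases, $r$ inherits from $w$. Removing the initial writes gives a serial reordering. ∎

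### C.2 Proof of Lemma 5.5: Stuck Chains

For a chain $(z_1,\dots,z_k)$ and $j\le k$, let $Z_j=(z_1,\dots,z_j)$, and write $h_j$ for $h_{Z_j}$. Two facts follow directly from Definition 5.4. The height $h_j$ does not decrease along edges within $S\setminus Z_j$. Moreover, a finite height is odd exactly if the write has the location of $z_1$.

**A stuck chain excludes an admissible order.** Let $(z_1,\dots,z_k)$ be stuck. We first show that
$$h_j(z_{j+1})>j+1\quad\text{for all }j<k.\tag{1}$$

Suppose that $j\ge2$ and that $z_j$ has an in-neighbour $y\notin Z_j$ with $h_j(y)>j$. We claim that $h_{j-1}(z_j)>j$. There are three cases.

- If $h_j(y)=\infty$, the same cycle reaches $z_j$ within $S\setminus Z_{j-1}$.
- If a heaviest approach to $y$ starts at $z_j$, the edge $y\to z_j$ closes a cycle within $S\setminus Z_{j-1}$.
- If it starts at an earlier element, the edge $y\to z_j$ extends it to an approach to $z_j$ of at least the same weight.

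This proves the claim. Its hypothesis holds for $j=k$ because the chain is stuck. Its conclusion for $j$ gives the hypothesis for $j-1$, with $y=z_j$. So (1) follows by downward induction.

Now suppose that $\prec$ is admissible and starts with $z_1$. Let $\lambda(y)$ be the number of the phase that contains $y$. By admissibility, an edge $v\to w$ with $w\prec v$ requires that $w$ ends its phase and that $\lambda(v)=\lambda(w)+1$. We use the following consequence.

> (2) Suppose that $z_1,\dots,z_j$ end the phases $1,\dots,j$. If $\lambda(y)\le j+1$ and $y$ does not end its phase, then $h_j(y)\le\lambda(y)$.

To prove (2), let $N$ be the set of all such $y$. All edges into $N$ point forwards, so they come from $N$ or from $Z_j$. Hence no cycle within $S\setminus Z_j$ reaches $N$, and every approach to a vertex of $N$ consists of forward edges. Its first edge leaves some $z_i$, which ends phase $i$. That edge arrives in phase at least $i+1$, and in phase at least $i+2$ if it keeps the location. Each later change of location increases the phase. So the weight of an approach to $y$ is at most $\lambda(y)$.

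We show by induction that $z_j$ ends phase $j$ for all $j\le k$. The vertex $z_1$ comes first and has an in-neighbour, so it ends phase $1$. Assume the claim up to some $j<k$. The edge $z_{j+1}\to z_j$ gives $\lambda(z_{j+1})\le j+1$. By (1) and (2), $z_{j+1}$ ends its phase. This must be phase $j+1$, since the earlier phases are ended by $z_1,\dots,z_j$.

Finally, let $y$ be an overdue in-neighbour of $z_k$. If its edge is strict, then $y\prec z_k$. As $y\notin Z_k$, it does not end its phase, and (2) gives $h_k(y)\le k$, a contradiction. If its edge is weak, then $\lambda(y)\le k+1$, and (2) shows that $y$ ends phase $k+1$. At most one vertex does so. Hence the chain is not stuck, contrary to our assumption.

**Without stuck chains, there is an admissible order.** Start with the chain $(z)$. As long as its last element has an overdue in-neighbour, that in-neighbour is unique and has a weak edge, because the chain is not stuck. Append it. The process stops with a chain $(z_1,\dots,z_k)$ whose last element has no overdue in-neighbour.

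Small heights do not change during this process. Suppose that $j<k$ and $h_j(y)\le j+1$. Since $h_j(z_{j+1})>j+1$, the vertex $z_{j+1}$ is different from $y$ and has no path to $y$ within $S\setminus Z_j$. So $y$ has the same approaches for $Z_j$ as for $Z_{j+1}$, and $h_{j+1}(y)=h_j(y)$. By induction, $y$ never joins the chain, and $h_k(y)=h_j(y)$.

It follows that every in-neighbour $y$ of $z_j$ is of one of three kinds:

1. $y$ is an earlier element of the chain;
2. $y=z_{j+1}$, and the edge is weak;
3. $y$ is outside the chain, with $h_k(y)\le j+1$, and with $h_k(y)\le j$ if the edge is strict.

Consider the chain together with all vertices of height $h_k$ at most $k+1$. By the list above and the monotonicity of heights, this set is closed under in-neighbours. As $S$ is strongly connected, the set is all of $S$.

Give $z_j$ the level $j$, and give every other vertex $y$ the level $h_k(y)$, which is at least $2$. By parity, each level contains writes to a single location, and consecutive levels have different locations. All heights are finite, so $S\setminus Z_k$ is acyclic. Order $S$ by levels. Within a level, list the vertices outside the chain in topological order, and put the element of the chain, if there is one, last. This order starts with $z$.

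Edges between vertices outside the chain point forwards. So do edges from $z_j$ to such vertices, since their targets have height at least $j+1$. By the list above, an edge into $z_j$ either points forwards or is weak and comes from level $j+1$. In the second case, only writes of level $j+1$ lie between its endpoints, and these go to the other location. Hence the order is admissible. ∎
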